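\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\newcommand\kw[1]{\mathtt{#1}}
\newcommand\unit{\kw{unit}}
\newcommand\bool{\kw{bool}}
\newcommand\true{\kw{true}}
\newcommand\false{\kw{false}}
\newcommand\REF{\kw{ref}}
\newcommand\fail{\kw{fail}}
\newcommand\blk{\kw{block}}
\newcommand\ovf{\kw{over}}
\newcommand\Letin[2]{\kw{let}\ #1=#2\ \kw{in}\ }
\newcommand\If[2]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ }
\newcommand\Fix[2]{\kw{fix}\ #1\,#2.\,}
\newcommand\drf[1]{{!}#1}
\newcommand\arr[1]{\xrightarrow{#1}}
\newcommand\lv{\mathrm{lv}}
\newcommand\rk{\mathrm{rk}}
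\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\newcommand\Tree{\mathrm{Tree}}
\newcommand\ev{\mathrm{eval}}
\newcommand\names{\mathrm{names}}
\newcommand\Reach{\mathrm{Reach}}
\newcommand\fresh{\mathrm{fresh}}
\newcommand\id{\mathrm{id}}
\newcommand\poly{\mathrm{poly}}
\newcommand\Heap{\mathsf{Heap}}
\newcommand\Ren{\mathsf{Ren}}
\newcommand\Name{\mathsf{Name}}
\newcommand\ys{\widetilde{y}}

\begin{document}
\title{On the Decidability of Higher-Order Programs with Shared References}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reachability is decidable for finitary PCF, but not once Boolean references are added. Kobayashi recovered decidability by a type system that forbids aliasing, forbids copying stateful closures, and bounds the number of cells in a closure. We show that the first two restrictions can be dropped and the third weakened. It suffices that each closure reaches boundedly many cells \emph{that are assigned after its creation}. The bound need not be known, and cells may hold functions if their types are stratified. For programs of type depth $n\ge1$, reachability under a bound given in unary is $n$-EXPTIME-complete, as it is without references. We also show that four natural strengthenings of the result are false. In particular, linearity without a bound does not give decidability.
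\end{abstract}

\section{Introduction}

Automated verifiers for functional programs such as \textsc{MoCHi}~\cite{KSU} abstract their input to finitary PCF, where higher-order model checking~\cite{Ong,K13} decides whether a failure is reachable. References obstruct this method, because Boolean cells already make the problem undecidable~\cite{JM,K25}.

Kobayashi~\cite{K25} found a decidable fragment in which recursive higher-order functions may capture cells. To our knowledge it has not been enlarged since. Its type system imposes three conditions:
\begin{enumerate}
\item[(K1)] a cell has only one usable reference at a time;
\item[(K2)] a closure that contains a cell has only one owner;
\item[(K3)] the number of cells in a closure is bounded by its type.
\end{enumerate}
These conditions exclude common idioms, such as an object with two methods:
\begin{verbatim}
  let make () = let r = ref false in
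                ((fun () -> r := not !r), (fun () -> !r))
\end{verbatim}
Such objects are left to future work in~\cite{K25}, as is a formal treatment of read-only sharing, borrowing and higher-order references.

This paper shows that ownership is not needed for decidability. The \emph{span} of a closure is the number of cells reachable from it when it is created. Its \emph{width} is the number of those cells that are assigned afterwards. We place no restriction on aliasing, on copying, or on the number of live cells. Our contributions are the following.
\begin{itemize}
\item Reachability and $\omega$-regular properties are decidable for all programs of bounded width, and monadic second-order (MSO) properties are decidable for all programs of bounded span (Theorem~\ref{th:main}). The algorithms find the bound themselves. Both classes properly contain Kobayashi's fragment, and both admit stratified higher-order references.
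\item We determine the complexity of finding a failing run of width at most $k$. At type depth $n\geq1$ it is $n$-EXPTIME-complete for unary $k$. At depth $n\ge2$ it is $(n+1)$-EXPTIME-complete for binary $k$ (Theorem~\ref{th:complete}).
\item We show where decidability stops (Section~\ref{sec:undec}). It is lost if we keep (K1) and (K2) but drop the bound, if we drop stratification, or if the width ignores assignments made after the last use of a closure. Branching-time properties are undecidable already at width~$1$.
\end{itemize}

Section~\ref{sec:pre} defines the language and the two measures. Section~\ref{sec:undec} gives the negative results and Section~\ref{sec:dec} the positive ones. Related work and conclusions follow in Sections~\ref{sec:rel} and~\ref{sec:conc}. Two proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Boolean PCF with Stratified References}

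Types and terms are given by the following grammar, where $m\ge1$ and $i\in\{1,2\}$.
\begin{align*}
\sigma,\tau,\nu ::={}& \unit\mid\sigma\times\tau\mid\sigma+\tau\mid\nu\ \REF\mid\sigma\arr{m}\tau\\
M ::={}& x\mid()\mid(x,y)\mid\pi_i\,x\mid\kw{in}_i\,x\mid\kw{case}\ x\ \kw{of}\ (y.M_1\mid y.M_2)\mid\Letin{x}{M_1}M_2\\
\mid{}&\Fix{f}{x}M\mid x\,y\mid\REF\ x\mid\drf{x}\mid x:=y\mid *\mid\kw{event}_\alpha\mid\fail\mid\blk
\end{align*}
We write $\bool$ for $\unit+\unit$. We freely use $\lambda$, conditionals, tuples and nested expressions, whose intermediate results are $\kw{let}$-bound from left to right. The term $*$ is a nondeterministic Boolean, and $\kw{event}_\alpha$ emits the label $\alpha$ and returns $()$. Both $\fail$ and $\blk$ stop the program and have every type. Only $\fail$ is an error.

The annotation $m$ matters only when cells hold functions. Define the \emph{level} and \emph{rank} of a type as follows. Both are $0$ on $\unit$, both take the maximum on products and sums, and
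\begin{align*}
\lv(\nu\ \REF)&=\lv(\nu), & \lv(\sigma\arr{m}\tau)&=\max(m,\lv(\sigma)+1,\lv(\tau)+1),\\
\rk(\nu\ \REF)&=\lv(\nu)+1, & \rk(\sigma\arr{m}\tau)&=m.
\end{align*}
Terms are simply typed, with one side condition in the style of~\cite{Boudol,Amadio,KB}:
\begin{quote}
\emph{Stratification.} If $\Fix{f}{x}M$ has type $\sigma\arr{m}\tau$, then its free variables have types of rank at most $m$.
\end{quote}
A \emph{program} $P$ is a closed term of type $\unit$ with a typing derivation. Its size $|P|$ includes the types. The \emph{types of $P$} are those in the derivation and their subexpressions, and the level of $P$ is the largest level among them.

A program is \emph{ground} if the contents of its cells have level $0$ and all annotations are $1$. Stratification is then vacuous, and the level is the usual type depth. Thus every simply typed program with Boolean or nested references is ground. A \emph{pure} program is a ground program without reference types.

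Values are $V::=()\mid(V_1,V_2)\mid\kw{in}_i\,V\mid\ell\mid\langle F,E\rangle$. Here $\ell$ is a cell, $F$ is a term $\Fix{f}{x}M$, and the environment $E$ binds exactly the free variables of $F$. A heap $H$ maps cells to their contents. The call-by-value evaluation of a term is a tree $\ev(M,E,H)$, whose leaves are $\fail$, $\blk$, or \emph{results} $(V,H')$.
\begin{itemize}
\item If $E(u)=\langle\Fix{f}{x}M,E_0\rangle$, then $u\,v$ gives a node $\kw{call}$ above $\ev(M,E_0[f\mapsto E(u),x\mapsto E(v)],H)$.
\item The term $*$ gives a binary node above the results $\true$ and $\false$. The term $\kw{event}_\alpha$ gives a node $\alpha$ above the result $()$.
\item For $\Letin{x}{M_1}M_2$, each result $(V,H')$ of $M_1$ is replaced by $\ev(M_2,E[x\mapsto V],H')$. A $\kw{case}$ evaluates the selected branch.
\item Every other term gives one leaf in the standard way. In particular, $\Fix{f}{x}M$ \emph{creates} a closure.
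\end{itemize}
Formally, $\ev$ is the limit of the finite trees $\ev^d$ in which calls nested more than $d$ deep are cut off. We write $\Tree(P)$ for $\ev(P,\emptyset,\emptyset)$ with all results given one common label. A \emph{run} is a finite or infinite sequence of evaluation steps along a path from the root. The \emph{reachability problem} asks whether some run ends in $\fail$.

A cell is \emph{reachable} from $V$ if it occurs in $V$, possibly inside a closure, or in the content of a reachable cell.

\begin{lemma}\label{lem:strat}
The content type of a cell reachable from a value of type $\tau$ has level less than $\rk(\tau)$. No cell is reachable from its own content.
\end{lemma}
\begin{proof}
For cells occurring in the value, the first claim follows by induction on the value, using stratification for closures. Next suppose that a cell with content type $\nu'$ occurs in a value of type $\nu$. If it occurs outside all closures, then $\nu'$ is a proper subexpression of $\nu$. Otherwise $\lv(\nu')<m\le\lv(\nu)$, where $m$ annotates the outermost closure around it. So the pair (level, size) of the content type decreases lexicographically along every pointer. Both claims follow.
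\end{proof}

\subsection{Span and Width}

\begin{definition}
Suppose that a run creates a closure at step $t$. The \emph{span} of the closure is the number of cells reachable from it at step $t$. Its \emph{width} is the number of those cells to which the run applies $:=$ after step $t$. The span or width of a run is the supremum over its closures, and that of a program is the supremum over its runs. We call it \emph{bounded} if it is finite.
\end{definition}

\begin{example}
The two closures returned by \texttt{make} have span $1$, however often they are copied. The function
\[\Fix{\mathit{loop}}{g}\Letin{r}{\REF\ {*}}\mathit{loop}\,(\lambda\_.\ \drf{r}\ne g\,())\]
creates closures of unbounded span. If the first argument reaches no cell, they all have width $0$.
\end{example}

\begin{proposition}\label{prop:incl}
Every program typable in the system of~\cite{K25} has bounded span, and hence bounded width.
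\end{proposition}
\begin{proof}
That system gives each type a weight. Base types have weight $0$, and possibly nested reference types have weight $1$. A function type is annotated with its weight, which is the total weight of the variables that the closure captures. Let $d$ be the greatest nesting of $\REF$ in the program. By induction on values, a value of weight $q$ reaches at most $dq$ cells. The name of an enclosing recursive function has weight $0$, but it adds no cell: well-formed judgments in~\cite{K25} contain such a name only together with the variables that the function captured. Finally, a derivation mentions finitely many weights.
\end{proof}

The inclusion is proper even in the syntax of~\cite{K25}. Every program that allocates just one cell has span at most $1$, including those that violate (K1) or (K2).

\subsection{Known Results}

\begin{theorem}[Ong~\cite{Ong}]\label{th:ong}
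It is decidable whether $\Tree(Q)$ satisfies $\varphi$, given a pure program $Q$ and an MSO sentence $\varphi$.
\end{theorem}
Ong states this for trees generated by recursion schemes. The usual CPS transformation, with Church encodings of products and sums, turns $Q$ into such a scheme; see~\cite{K13}.

Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.
\begin{theorem}[after Tsukada and Kobayashi~\cite{TK}]\label{th:pure}
For fixed $n\ge1$, reachability for pure programs $Q$ of level at most $n$ is decidable in time $\exp_n(\poly(|Q|))$.
\end{theorem}
Our calculus is not literally that of~\cite{TK}, so Appendix~\ref{app:pure} gives a proof.

A \emph{Minsky machine} has two counters $c_0,c_1$, initially zero, and finitely many numbered instructions. An instruction is an increment (add one to $c_j$ and go to $p$), a test (go to $p$ if $c_j=0$, and otherwise subtract one and go to $q$), or halt. Halting is undecidable~\cite{Minsky}. It is also undecidable whether $p(\widetilde x)=q(\widetilde x)$ has a solution in natural numbers, given polynomials $p,q$ with natural coefficients~\cite{Mat}.

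\section{Undecidable Fragments}\label{sec:undec}

Each of the four results below rules out one way of strengthening Theorem~\ref{th:main}.

\subsection{Linear Closures without a Bound}

To keep (K1) and (K2) but remove (K3), change the rules of~\cite{K25} so that a function type records only $\min(q,1)$ in place of its weight $q$.

\begin{theorem}\label{th:linear}
Reachability is undecidable for deterministic ground programs of level $2$ that are typable in this system.
\end{theorem}
\begin{proof}
Identify $0,1$ with the two Booleans. We keep both counters of a Minsky machine in one closure of type $\bool\to\bool$, using these abbreviations.
\begin{align*}
\mathit{nil}&=\Letin{r}{\REF\ \false}\lambda i.\,\drf{r}\\
\mathit{push}_j(d)&=\Letin{r}{\REF\ \true}\lambda i.\,\If{i=j\wedge\drf{r}}{(r:=\false;\true)}d\,i
\end{align*}
The value of $c_j$ is the number of $\mathit{push}_j$ layers whose cell holds $\true$. The call $c\,j$ returns $\false$ if $c_j=0$. Otherwise it decrements $c_j$ and returns $\true$. The rules of~\cite{K25} do not let a function give away its argument, so we also define a function that moves the counters into a new closure:
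\begin{align*}
\Fix{\mathit{move}}{c}&\If{c\,0}{(\Letin{d}{\mathit{move}\,c}\mathit{push}_0(d))}\\
&\If{c\,1}{(\Letin{d}{\mathit{move}\,c}\mathit{push}_1(d))}\mathit{nil}.
\end{align*}
The instruction number $\mathit{pc}$ is kept in a fixed set of Boolean cells. The program evaluates $\mathit{run}\ \mathit{nil}$, where the recursive function $\mathit{run}\ c$ inspects $\mathit{pc}$ and executes:
\begin{itemize}
\item $\mathit{pc}:=p;\ \Letin{d}{\mathit{move}\,c}\Letin{d'}{\mathit{push}_j(d)}\mathit{run}\,d'$ for an increment;
\item $(\If{c\,j}{\mathit{pc}:=q}\mathit{pc}:=p);\ \mathit{run}\,c$ for a test;
\item $\fail$ for halt.
\end{itemize}
The program fails exactly when the machine halts.

It remains to check typability. The closures in $\mathit{nil}$ and $\mathit{push}_j$ capture only local variables that are not used again. A parameter $c$ is only applied or passed as an argument, and neither consumes it. The function $\mathit{move}$ captures nothing, and $\mathit{run}$ is the only owner of the cells of $\mathit{pc}$.
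\end{proof}

\subsection{Unstratified References}

The next observation adapts the encoding by exceptions in~\cite{K25}.

\begin{theorem}
Without stratification, reachability is undecidable for programs that allocate one cell.
\end{theorem}
\begin{proof}
Let $r$ have type $(\unit+(\unit\to\unit))\ \REF$. Represent zero by $\lambda\_.\,r:=\kw{in}_1()$ and the successor of $c$ by $\lambda\_.\,r:=\kw{in}_2\,c$. Calling a numeral and then reading $r$ tests it for zero and gives its predecessor. So a recursive function of $(\mathit{pc},c_0,c_1)$ simulates a Minsky machine.
\end{proof}

\subsection{Assignments after the Last Use of a Closure}

Temporary borrowing suggests a more liberal width, which counts only the assignments made before the last call of the closure has returned. This fails even with the bound $0$.

\begin{theorem}\label{th:live}
Reachability is undecidable for ground programs in which, in every run, all calls of closures of nonzero span have returned before the first assignment.
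\end{theorem}
\begin{proof}
Let $L=\unit\to\bool\ \REF$ and $K=L\to\unit$. A value of type $L$ returns an arbitrary member of a set of cells. Define two functions of type $K\to K$:
\begin{align*}
\mathit{alloc}&=\lambda\kappa.\lambda l.\,\Letin{a}{\REF\ \false}\kappa\,(\lambda\_.\,\If{*}{a}l\,());\ \If{\drf{a}}{()}\blk\\
\mathit{pick}&=\lambda\kappa.\lambda l.\,\Letin{b}{l\,()}\kappa\,l;\ \If{\drf{b}}{\blk}b:=\true.
\end{align*}
The program guesses Church numerals $\widetilde x$ of type $(K\to K)\to K\to K$. It computes numerals $u$ and $v$ for $p(\widetilde x)$ and $q(\widetilde x)$ by the usual addition and multiplication. Then it executes
\[u\ \mathit{alloc}\ (v\ \mathit{pick}\ (\lambda l.()))\ (\lambda\_.\,\blk);\ \fail.\]
On the way down, this allocates $p(\widetilde x)$ cells and picks one of them $q(\widetilde x)$ times. On the way back, it checks that no cell was picked twice and that every cell was picked. Hence it can fail if and only if the equation has a solution. Only closures of type $L$ reach cells. They are called only on the way down, and assignments occur only on the way back.
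\end{proof}

\subsection{Branching-Time Properties}

\begin{theorem}\label{th:branch}
The following property is undecidable for ground programs of width at most $1$: some path of $\Tree(P)$ ends in $\fail$ and has no node with a child labelled $\kw{bad}$.
\end{theorem}
\begin{proof}
We follow the encoding by symbols in~\cite{K25}, but move each equality test to a side branch. All cells are allocated with content $\false$. Let
\[\mathit{check}(u,v)=\If{*}{(u:=\true;\ \If{\drf{v}}{\blk}(\kw{event}_{\kw{bad}};\blk))}().\]
Its choice node has a child $\kw{bad}$ exactly when $u$ and $v$ are different cells.

Counters are represented by cells, with a fixed cell $z$ for zero. The main loop takes the instruction number, the counters and a table $d$, initially $\lambda\_.\,\blk$. An increment allocates a cell $y$, extends $d$ to $\lambda\_.\,\If{*}{(y,c_j)}d\,()$, and continues with $y$ for $c_j$. A test guesses its outcome. For zero, it executes $\mathit{check}(c_j,z)$. For nonzero, it obtains $(y,x)$ from $d\,()$, executes $\mathit{check}(c_j,y)$, and continues with $x$ for $c_j$.

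A path on which every check compares equal cells follows the computation of the machine, and the whole computation is followed by such a path. So the property holds if and only if the machine halts. Every run performs at most one assignment.
\end{proof}

\section{Decidable References without Ownership}\label{sec:dec}

\subsection{Overview}

As in~\cite{K25}, we translate programs into pure ones. There, a closure carries the current \emph{contents} of its cells, which is why it must not be copied. Our closures carry \emph{names} for their mutable cells. Three devices let a finite set of names suffice.
\begin{enumerate}
\item \emph{Names are local to a call.} A callee receives only the part of the heap that is reachable from the function and the argument, and may reuse all other names. When it returns, the caller renames the new cells to avoid clashes. This device comes from work on first-order programs~\cite{Rinetzky,BFQ,Rot}.
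\item \emph{Renaming is suspended at closures.} A pure program cannot look inside a function to rename it. So a closure becomes a pair $(\rho,c)$ of a finite map and a code. The map sends the names in use when the closure was created to the current ones. Renaming changes only $\rho$, and the code applies $\rho$ to its free variables when called.
\item \emph{Cells that will not be assigned again are copied.} The program guesses the last write to each cell and then freezes the cell. A closure keeps private copies of its frozen cells inside its code, where they occupy no names of the caller.
\end{enumerate}
For example, suppose that $\lambda x.\,(x:=\true;\drf{r})$ is created while $r$ has name $3$. It becomes $(\{3\mapsto3\},c)$. If it is returned to a caller that uses $3$ for another cell, it may become $(\{3\mapsto5\},c)$. If it is then applied to the name $5$, the code sees $5$ for both $r$ and $x$. Aliasing is thus preserved.

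\subsection{Freezing}

We add a term $\kw{freeze}\ x$ of type $\unit$, for references $x$. Each cell now has a status, \emph{open} or \emph{frozen}. A cell is open when allocated, and $\kw{freeze}$ makes it frozen for good. An assignment to a frozen cell gives the leaf $\blk$.

Evaluation \emph{with bound $k$}, written $\ev_k$ and $\Tree_k$, gives a new leaf $\ovf$ instead of creating a closure that reaches more than $k$ open cells. Pure programs may use $\ovf$ as a further stopping constant.

Given $P$ without $\kw{freeze}$, let $P^?$ be the program that, right after each allocation and assignment, chooses nondeterministically whether to freeze the cell concerned.

\begin{lemma}\label{lem:guess}
Take the runs of $P^?$ with bound $k$ that neither reach $\ovf$ nor assign to a frozen cell, and delete the inserted steps. The results are exactly the runs of $P$ of width at most $k$.
\end{lemma}
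\begin{proof}
In such a run of $P^?$, a cell assigned after step $t$ is open at step $t$. So every closure has width at most $k$. Conversely, given a run of $P$ of width at most $k$, freeze each cell after its last write, if it has one, counting allocation as a write. When a closure is created, the open cells are then exactly those assigned later.
\end{proof}

\subsection{Translation into Pure Programs}

Fix a bound $k$ and a program $P$ of level $n$, which may use $\kw{freeze}$. Put
\[s=|P|,\qquad R=(s(2k+1))^{n+1},\qquad N=6sR^2.\]
Let $\Name$ be the sum of $N$ copies of $\unit$. Let $\Ren=(\unit+\Name)^N$ be the type of partial maps on names. The translation of types is homomorphic on $\unit$, products and sums, and
\begin{align*}
(\nu\ \REF)^\sharp&=\Name,\\
(\sigma\arr{m}\tau)^\sharp&=\Ren\times(\Ren\times\sigma^\sharp\times\Heap_j\to\tau^\sharp\times\Heap_j)\qquad\text{where }j=\lv(\sigma\arr{m}\tau),\\
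\Heap_j&=\Bigl(\unit+\textstyle\sum_{\nu}\bool\times\nu^\sharp\Bigr)^N.
\end{align*}
The sum ranges over the $\nu$ such that $\nu\ \REF$ is a type of $P$ and $\lv(\nu)<j$. So a value of $\Heap_j$ is a partial map that gives a name a content type, a status and a content. The definition is by induction on the level, and $\lv(\tau^\sharp)\le\lv(\tau)$. We write $\Heap$ for $\Heap_{n+1}$, which has level at most $n$.

We need the following operations on translated values $w$ and heaps $h$.
\begin{itemize}
\item $\names(a)=\{a\}$ for a name $a$, and $\names(\rho,c)=\ran\rho$ for a translated closure. Other values have the names of their components.
\item For a partial map $\theta$ on names, $\theta\cdot a=\theta(a)$ and $\theta\cdot(\rho,c)=(\theta\circ\rho,c)$. Other values are renamed componentwise. The heap $\theta\cdot h$ has at $\theta(a)$ the entry $h(a)$ with its content renamed.
\item $\Reach_h(\widetilde w)$ is the least set that contains $\names(\widetilde w)$ and, with each $a\in\dom h$, the names of the content of $h(a)$.
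\item $h|_X$ is a restriction of $h$, the heap $h^{\mathrm{fr}}$ is its frozen part, and $h[h']$ is $h$ overwritten by $h'$.
\item $\fresh(X,Y)$ maps $X$ in order onto the first $|X|$ names outside $Y$.
\end{itemize}
Each operation consists of case distinctions on tuples, and $\Reach$ makes $N$ passes over the heap. So each is a macro of size polynomial in $N$ and the sizes of the types, which calls no function and adds no node to the tree. The same holds for the coercions between $\Heap$ and $\Heap_j$, which we leave implicit. An undefined operation gives $\blk$; the correctness proof shows that this never happens.

A term $M:\tau$ becomes a term $M^\sharp:\tau^\sharp\times\Heap$ with one more free variable $h:\Heap$.
\begin{align*}
(\Letin{x}{M_1}M_2)^\sharp={}&\Letin{(x,h)}{M_1^\sharp}M_2^\sharp\\
(\kw{case}\ x\ \kw{of}\ (y.M_1\mid y.M_2))^\sharp={}&\kw{case}\ x\ \kw{of}\ (y.M_1^\sharp\mid y.M_2^\sharp)\\
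(\REF\ x)^\sharp={}&\Letin{a}{\text{the first name outside }\dom h}(a,h[a\mapsto(\text{open},x)])\\
(\drf{x})^\sharp={}&(\text{the content of }h(x),\ h)\\
(x:=y)^\sharp={}&\If{h(x)\text{ is frozen}}{\blk}((),h[x\mapsto(\text{open},y)])\\
(\kw{freeze}\ x)^\sharp={}&((),\ h\text{ with }x\text{ frozen})\\
(u\,v)^\sharp={}&\Letin{(\rho,c)}{u}\Letin{D}{\Reach_h(u,v)}\\
&\Letin{(r,h')}{c\,(\rho,v,h|_D)}\\
&\Letin{\theta}{\id_D\cup\fresh(\dom h'\setminus D,\dom h)}(\theta\cdot r,\ h[\theta\cdot h'])
\end{align*}
For $F=\Fix{f}{x}M$ with free variables $\ys$, we define:
\begin{align*}
F^\sharp={}&\If{\Reach_h(\ys)\text{ has more than $k$ open names}}{\ovf}\\
&\Letin{B}{\Reach_{h^{\mathrm{fr}}}(\ys)}\Letin{g}{h^{\mathrm{fr}}|_B}((\id_{B\setminus\dom g},\ C_F),\ h)\\[1ex]
C_F={}&\Fix{c}{(\rho,x,h)}\Letin{D}{\dom h}\Letin{\theta}{\rho\cup\fresh(\dom g,D)}\\
&\qquad\Letin{\ys}{\theta\cdot\ys}\Letin{f}{(\rho,c)}\Letin{h}{h[\theta\cdot g]}\\
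&\qquad\Letin{(r,h)}{M^\sharp}(r,\ h|_{\Reach_h(r,D)}).
\end{align*}
In all remaining cases $M^\sharp=(M,h)$. The code $C_F$ captures only $\ys$ and the frozen cells $g$, and it gives those cells new names at every call. It returns all of $D$, since the caller may still have aliases for those cells. Finally, let $P^{(k)}$ be $\Letin{h}{\emptyset}\pi_1P^\sharp$.

\begin{theorem}\label{th:trans}
The program $P^{(k)}$ is pure and has level at most $n$, and $\Tree(P^{(k)})=\Tree_k(P)$. For fixed $n$, it is computable in time polynomial in $|P|+k$.
\end{theorem}
The equality of trees is proved in Appendix~\ref{app:sim}. The bound on the level follows from the translation of types, since $h$ is abstracted only in $C_F$, at type $\Heap_j$. For fixed $n$, the number $N$ is polynomial, and each level multiplies the size of translated types by a polynomial. Each subterm is translated once. This gives the time bound.

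\begin{remark}
The proof never uses the finiteness of base data. Integers can be added as a type of level $0$ without names, with their operations translated to $(M,h)$. By Proposition~\ref{prop:incl}, Theorem~\ref{th:trans} therefore also applies to all the integer programs translated in~\cite{K25}.
\end{remark}

\subsection{Decidability and Complexity}

From now on, input programs do not use $\kw{freeze}$. We still need a way to find the bound. A leaf $\ovf$ in $\Tree_k(P^?)$ does not show that the width exceeds $k$, because a cell may have been left open needlessly. We therefore make the program exhibit the later assignments.

\begin{lemma}\label{lem:monitor}
From $P$ and $k$ one can compute, in time polynomial in $|P|+k$, a program $P^\circ$ of the same level with the following property. The width of $P$ exceeds $k$ if and only if $P^\circ$ has a failing run of width at most $k+2$.
\end{lemma}
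\begin{proof}
We add a mark to each cell and a traversal function to each closure:
\[(\nu\ \REF)^\circ=(\nu^\circ\times\bool)\ \REF,\qquad(\sigma\arr{m}\tau)^\circ=(\sigma^\circ\arr{m}\tau^\circ)\times(\unit\arr{m}\unit).\]
This preserves levels and ranks. The program first allocates a cell $z$ ranging over $\{\mathit{idle},0,\dots,k\}$, initially $\mathit{idle}$. Its type has rank $1$, so every closure may capture it.

Define a macro $\mathit{visit}(x)$ by induction on the original type of $x$. On $\unit$ it does nothing, and on pairs and injections it visits the components. On a function it calls the traversal function. On a reference it chooses whether to set the mark, assigning only if it does, and then visits the content. Let $\mathit{tick}$ fail if $z$ holds $k$, and increment $z$ otherwise. Terms are translated homomorphically, except for these cases:
\begin{align*}
(\REF\ x)^\circ={}&\REF\,(x,\false)\qquad(\drf{x})^\circ=\pi_1(\drf{x})\qquad(x\,y)^\circ=(\pi_1x)\,y\qquad\fail^\circ=\blk\\
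(x:=y)^\circ={}&\Letin{b}{\pi_2(\drf{x})}x:=(y,\false);\ \If{b}{\mathit{tick}}()\\
(\Fix{f}{x}M)^\circ={}&\Letin{v}{\lambda\_.\,\mathit{visit}(\ys)}\Letin{f_1}{\Fix{f_0}{x}(\Letin{f}{(f_0,v)}M^\circ)}\\
&(\If{{*}\wedge\drf{z}=\mathit{idle}}{(z:=0;\,v\,())}());\ (f_1,v).
\end{align*}
Here $\ys$ are the free variables of the function. A run of $P^\circ$ follows a run of $P$, and selects at most one closure at the moment of its creation. The traversal terminates by Lemma~\ref{lem:strat}, and the sets it can mark are exactly the sets of cells reachable from that closure. Assignments of $P$ clear marks. So if $P^\circ$ fails, then $k+1$ distinct marked cells were assigned later, and the width of $P$ exceeds $k$.

Conversely, take a shortest run of $P$ of width greater than $k$. It is finite. One step raises the width of each closure by at most one, so the run has width exactly $k+1$. Select a closure of that width and mark just its $k+1$ cells that are assigned later. This run of $P^\circ$ fails. Apart from $z$, its closures reach only the cells that the corresponding closures of $P$ reach. Each marking is followed by an assignment of $P$ to the same cell, so marking increases no width. Hence the run has width at most $k+2$.
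\end{proof}

\begin{theorem}[main theorem]\label{th:main}\leavevmode
\begin{enumerate}
\item Given any program $P$ and any $k$, it is decidable whether $P$ has a failing run of width at most $k$, and whether $P$ has width at most $k$. For programs of a fixed level $n\ge1$, both take time $\exp_n(\poly(|P|+k))$.
\item Given only a program of bounded width, one can compute its width and decide whether it can fail. One can also decide whether some run emits a sequence of events accepted by a given B\"uchi automaton.
\item Given only a program $P$ of bounded span and an MSO sentence $\varphi$, one can decide whether $\Tree(P)$ satisfies $\varphi$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:guess} and Theorem~\ref{th:trans}, $P$ has a failing run of width at most $k$ if and only if the pure program $(P^?)^{(k)}$ can fail. Apply Theorem~\ref{th:pure}. Lemma~\ref{lem:monitor} reduces the second question to the first.

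(2) Use (1) for $k=0,1,\dots$ until $P$ has width at most $k$. All runs then have width at most $k$, so (1) decides reachability. By Lemma~\ref{lem:guess}, the infinite paths of $\Tree_k(P^?)$ carry exactly the event sequences of the infinite runs of $P$. The existence of an accepted path is an MSO property, so Theorems~\ref{th:trans} and~\ref{th:ong} apply.

(3) As $P$ freezes nothing, its span is at most $k$ if and only if $\Tree_k(P)$ has no leaf $\ovf$. This is decidable by Theorems~\ref{th:trans} and~\ref{th:ong}. For the first such $k$ we have $\Tree(P)=\Tree(P^{(k)})$, and Theorem~\ref{th:ong} applies again.
\end{proof}

\begin{remark}
By (1), the programs of bounded width are recursively enumerable. They do not form a decidable set. Otherwise we could decide reachability for the programs of Theorem~\ref{th:linear}: a deterministic program of unbounded width runs forever, and (2) handles the others.
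\end{remark}

The time bound in (1) has the optimal tower height, both in $|P|$ and in $k$.

\begin{theorem}\label{th:complete}
Consider the problem of whether a program of level at most $n$ has a failing run of width at most $k$. It is $n$-EXPTIME-complete for unary $k$ and $n\ge1$. It is $(n+1)$-EXPTIME-complete for binary $k$ and $n\ge2$. Both lower bounds hold for ground programs.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{th:main}(1). The first lower bound is known for pure programs~\cite{TK}. We recall a proof by Jones's counters~\cite{Jones}, since the second one modifies it.

A \emph{counter} of range $b$ is a type that represents $0,\dots,b-1$, with terms for the two extreme values, successor, predecessor and equality. The type $X_0=\bool^p$ is a counter of range $2^p$. If $X_j$ has range $b$, then $X_{j+1}=X_j\to\bool$ has range $2^b$, with functions read as binary expansions. The extreme values are the constant functions, and equality is a loop over $X_j$. Bit $i$ of the successor of $x$ is $x\,i$, negated if all lower bits are true. The predecessor is dual. So $X_j$ has level $j$ and range $\exp_{j+1}(p)$.

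Take a counter $X$ of range $b$ and a deterministic Turing machine that uses time and space less than $b$. A recursive function on $X\times X$ computes the symbol at position $i$ at time $t$, together with the state if the head is there. It uses three values at time $t-1$, and the input is built in for $t=0$. This gives a program of polynomial size and level $\lv(X)+1$ that fails exactly when the machine accepts. With $X=X_{n-1}$ and $k=0$ we obtain the first lower bound.

For the second, we save one level by passing an argument through shared cells. The program first builds an array $A$ of $2^p$ Boolean cells, as a closure of type $X_0\times(\unit+\bool)\to\bool$ that reads or writes at an index. It uses functions $\mathit{mk}_0,\dots,\mathit{mk}_p$ of level $2$. The function $\mathit{mk}_0$ allocates one cell. The function $\mathit{mk}_{i+1}$ calls $\mathit{mk}_i$ twice, and returns a closure that chooses between the two results by bit $i+1$ of the index.

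Let $\mathit{store}:X_1\to\unit$ copy the bits of its argument into $A$. Let $\mathit{load}:\unit\to X_1$ read $A$ and build, by recursion on the index, a closure that captures the Booleans read. Both have level $2$, and applying a numeral of $X_1$ never touches $A$. Now implement the numerals of $X_2$ at type $\unit\to\bool$. A numeral $\lambda u.M$ becomes $\lambda\_.\,\Letin{u}{\mathit{load}\,()}M$, and an application $x\,u$ of a numeral becomes $\mathit{store}\,u;\ x\,()$. The argument is loaded right after it is stored, so the meaning is unchanged.

For $j\ge2$, the counter $X_j$ now has level $j-1$. Taking $X=X_n$ gives a program of level $n$ that simulates time $\exp_{n+1}(p)$. It allocates $2^p$ cells in total, so we may take $k=2^p$.
\end{proof}

\section{Related Work}\label{sec:rel}

\paragraph{Higher-order programs with state.}
The closest work is Kobayashi's~\cite{K25}. From it we take the bound on captured cells and the plan of translating a closure into first-order data and a pure code. His translation gives much smaller programs, and his fragment is defined by a type system, which may matter in practice. His extensions with fractional ownership, borrowing and higher-order references are only sketched, so we make no formal comparison with them. Langmaack~\cite{Langmaack} proved termination decidable for finitely interpreted Algol-like programs with finite modes and no global variables, a call-by-name relative of the case of span $0$. Later decidable fragments, such as~\cite{ET,CDS}, concern effect handlers.

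\paragraph{Reuse of names.}
Procedure-local heaps appear in Rinetzky et al.~\cite{Rinetzky}. Bouajjani, Fratani and Qadeer~\cite{BFQ} and Rot, de Boer and Bonsangue~\cite{Rot} reduce first-order programs with a bounded visible heap to pushdown systems. In our setting the visible data are unbounded even at span $0$, because closures nest arbitrarily. Murawski, Ramsay and Tzevelekos~\cite{MRT} show that finitely many names suffice for pushdown register automata, and that reachability becomes undecidable with order-$2$ stacks.

\paragraph{Other ingredients.}
Stratified stores were used by Boudol~\cite{Boudol} and Amadio~\cite{Amadio} to ensure termination. Our condition on captured variables is closest to the proposal of Koronkevich and Bowman~\cite{KB}. Theorem~\ref{th:live} rests on the known phenomenon that one comparison of two counts makes higher-order recursion undecidable; see Zetzsche~\cite{Zetzsche} for indexed languages.

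\section{Conclusion}\label{sec:conc}

Finitary PCF with stratified references has a decidable reachability problem whenever closures reach boundedly many cells that are assigned later. Aliasing and copying then affect neither decidability nor, for a unary bound, the complexity class. Linearity alone is not enough. We have not implemented the translation. A practical version would need a much smaller set of names, and type systems that certify a bound on the width could help to obtain it.

\appendix
\section{Proof of Theorem~\ref{th:trans}}\label{app:sim}

We relate the two programs through a partial map $\eta$ from names to cells. A frozen cell may have several names, but an open cell has at most one. Source values and heaps are well typed throughout, and their types are types of $P$.

The relation $w\sim_{\eta,H}V$ is defined by induction on the target value $w$. It is componentwise on $()$, pairs, injections and environments. For a name, $a\sim_{\eta,H}\ell$ means $\eta(a)=\ell$. For closures, $(\rho,c)\sim_{\eta,H}\langle F,E\rangle$ means that $c$ is a closure of $C_F$, whose environment consists of values $e$ for $\ys$ and a heap $g$, and that some map $\eta_0$ with domain $\dom\rho\uplus\dom g$ satisfies:
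\begin{enumerate}
\item[(C1)] $\eta_0(a)=\eta(\rho(a))$ for $a\in\dom\rho$;
\item[(C2)] $e\sim_{\eta_0,H}E$;
\item[(C3)] for $a\in\dom g$, the entries $g(a)$ and $H(\eta_0(a))$ are frozen, have the same content type, and have contents related by $\sim_{\eta_0,H}$;
\item[(C4)] $\dom\rho\subseteq\Reach_g(e)$, $\ |\dom\rho|\le k$, and $|\dom g|\le sR$.
\end{enumerate}
The induction is well founded because $e$ and $g$ are parts of $c$. Note that $w\sim_{\eta,H}V$ implies $\names(w)\subseteq\dom\eta$.

For heaps, $h\sim_\eta H$ means that $\dom h=\dom\eta$ and:
\begin{enumerate}
\item[(H1)] for $a\in\dom h$, the entries $h(a)$ and $H(\eta(a))$ have the same status and content type, and have contents related by $\sim_{\eta,H}$;
\item[(H2)] if $a\ne b$ and $\eta(a)=\eta(b)$, then this cell is frozen.
\end{enumerate}
Finally, $(\eta,H)\sqsubseteq(\eta',H')$ means:
\begin{enumerate}
\item[(E1)] $\eta\subseteq\eta'$ and $\dom H\subseteq\dom H'$;
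\item[(E2)] $H'(\ell)=H(\ell)$, including the status, if $\ell\in\dom H$ is frozen in $H$ or lies outside $\ran\eta$;
\item[(E3)] for $a\in\dom\eta'\setminus\dom\eta$, the cell $\eta'(a)$ lies outside $\dom H$ or is frozen in $H'$.
\end{enumerate}
This relation is transitive. Conditions (E1) and (E3) compose directly, since frozen cells stay frozen. For (E2), a cell of $H$ outside $\ran\eta$ is unchanged by the first step. After that step it is either still unnamed or, by (E3), frozen. So the second step does not change it either.

\begin{lemma}\label{lem:rename}
Suppose that $w\sim_{\eta,H}V$, that $H'$ agrees with $H$ on the cells frozen in $H$, and that $\eta'(\theta(a))=\eta(a)$ for all $a\in\names(w)$. Then $\theta\cdot w\sim_{\eta',H'}V$.
\end{lemma}
\begin{proof}
By induction on $w$. For a closure, keep the same $\eta_0$. Condition (C1) holds since $\eta'\circ\theta\circ\rho=\eta\circ\rho$. Conditions (C2) and (C3) follow from the induction hypothesis with the identity renaming, and (C4) is unchanged. The other cases are immediate.
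\end{proof}

\begin{lemma}\label{lem:reach}
Suppose that $h\sim_\eta H$ and $w\sim_{\eta,H}V$.
\begin{enumerate}
\item[(a)] Every cell in $\eta(\Reach_h(w))$ is reachable from $V$, and every open cell reachable from $V$ is in this set.
\item[(b)] $|\Reach_h(w)|\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove two claims for all $w\sim_{\eta,H}V$, by induction on $w$:
\begin{enumerate}
\item[(i)] every cell in $\eta(\names(w))$ is reachable from $V$;
\item[(ii)] every path in $H$ from $V$ to an open cell contains a cell of $\eta(\names(w))$.
\end{enumerate}
Only closures need an argument. There $\eta(\names(w))=\eta_0(\dom\rho)$ by (C1). For (i), condition (C4) gives a path from $e$ through $g$ to any $a\in\dom\rho$. Apply the induction hypothesis to $e$ and to each content along this path. For (ii), the hypothesis for $e$ shows that the path contains some $\eta_0(a)$. If $a\in\dom\rho$, we are done. Otherwise $\eta_0(a)$ is frozen, so the path continues from its content. Apply the hypothesis to the content of $g(a)$ and the rest of the path, and repeat. The path gets shorter each time.

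The first half of (a) follows by iterating (i) and (H1). For the second half, (ii) shows that a path to an open cell contains $\eta(a)$ for some $a\in\names(w)$. Either it ends there, or it continues from the content of $\eta(a)$. In that case use (H1) and induction on the length of the path.

For (b), we show that a value whose type has level at most $j$ reaches at most $R_j=(s(2k+1))^{j+1}$ names. Follow the structure of the type, stopping at arrows. Each $\REF$ contributes at most one name. At an arrow, $j\geq 1$ and the closure has at most $k$ names by (C4). Their contents have level less than $j$, by (a) and Lemma~\ref{lem:strat}. So an arrow contributes at most $k(1+R_{j-1})\le2kR_{j-1}$ names. The type has at most $s$ constructors, and the bound follows.
\end{proof}

Let $|M|\le s$ be the number of nodes of a subterm $M$ of $P$.

\begin{lemma}[simulation]\label{lem:sim}
Suppose that $e\sim_{\eta,H}E$, $\ h\sim_\eta H$, and $|\dom h|+3R^2|M|\le N$. For every $d$, the tree $\ev_k^d(M,E,H)$ and the depth-$d$ evaluation of $M^\sharp$ under $e$ and $h$ differ only in their results. For corresponding results $(V,H')$ and $(w,h')$, there is $\eta'$ such that
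\[w\sim_{\eta',H'}V,\qquad h'\sim_{\eta'}H',\qquad(\eta,H)\sqsubseteq(\eta',H'),\qquad|\dom h'|\le|\dom h|+3R^2|M|.\]
\end{lemma}
\begin{proof}
By induction on $d$, and then on $M$. The terms translated to $(M,h)$ are immediate, and $\kw{case}$ follows from the induction hypothesis.

\medskip\noindent\emph{Case $\Letin{x}{M_1}M_2$.}
Apply the hypothesis to $M_1$. At each result the environments are still related, by Lemma~\ref{lem:rename}, and enough names remain for $M_2$. Apply the hypothesis to $M_2$, and use the transitivity of $\sqsubseteq$.

\medskip\noindent\emph{Cases of heap operations.}
For allocation, a free name exists, and we extend $\eta$ by sending it to the new cell. Reading follows from (H1). On a frozen cell, both sides block on assignment and are unchanged by freezing. An open cell has only one name by (H2), so assigning or freezing it on both sides preserves (H1). All other related values stay related by Lemma~\ref{lem:rename}.

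\medskip\noindent\emph{Case $F=\Fix{f}{x}M_0$.}
By Lemma~\ref{lem:reach}(a), (H1) and (H2), the map $\eta$ is a bijection from the open names in $\Reach_h(e(\ys))$ to the open cells reachable from $E(\ys)$. So either both sides give $\ovf$ or neither does. In the second case, take $\eta'=\eta$ and $\eta_0=\eta|_B$. Condition (C1) is clear. The set $B$ contains the names of $e(\ys)$ and of the contents of $g$, so Lemma~\ref{lem:rename} gives (C2) and (C3). For (C4), we have $B=\Reach_g(e(\ys))$. The names in $B\setminus\dom g$ are open, so there are at most $k$ of them. Also $|B|\le sR$ by Lemma~\ref{lem:reach}(b).

\medskip\noindent\emph{Case $u\,v$.}
Let $u$ have type $\sigma\arr{m}\tau$, of level $j$. Let $E(u)=\langle\Fix{f}{x}M_0,E_0\rangle$ and $e(u)=(\rho,c)$, with $e_0,g,\eta_0$ as in (C1)--(C4). The set $D=\Reach_h(e(u),e(v))$ has at most $2R$ elements. The numbers $m$, $\rk(\sigma)$ and $\rk(\tau)$ are at most $j$. So $h|_D$ fits in $\Heap_j$, by Lemmas~\ref{lem:strat} and~\ref{lem:reach}(a). If $d=0$, both calls are cut off. Otherwise both sides produce a node $\kw{call}$.

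\smallskip\noindent\emph{Entering the body.}
The code forms $\theta=\rho\cup\fresh(\dom g,D)$ and $h_1=(h|_D)[\theta\cdot g]$. This needs at most $2R+sR\le3sR^2$ names, which leaves $3R^2|M_0|$ names for the body. Define
\[\eta_1=\eta|_D\cup\{\theta(a)\mapsto\eta_0(a)\mid a\in\dom g\}.\]
Since $\ran\rho\subseteq D$, condition (C1) gives $\eta_1\circ\theta=\eta_0$. By Lemma~\ref{lem:rename}, $\theta\cdot e_0$, $e(u)$ and $e(v)$ are related under $\eta_1$ to $E_0$, $E(u)$ and $E(v)$.

We also have $h_1\sim_{\eta_1}H$. Condition (H1) holds on $D$ because $D$ is closed under reachability, and on $\theta(\dom g)$ by (C3) and Lemma~\ref{lem:rename}. Condition (H2) holds because the added names denote frozen cells. So the hypothesis for $d-1$ applies to $M_0$. The two trees agree, and corresponding results $(V,H')$ and $(w_2,h_2)$ come with a map $\eta_2$ such that
\[w_2\sim_{\eta_2,H'}V,\qquad h_2\sim_{\eta_2}H',\qquad(\eta_1,H)\sqsubseteq(\eta_2,H').\]

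\smallskip\noindent\emph{Returning.}
Let $K=\Reach_{h_2}(w_2,D)$. Lemma~\ref{lem:reach}(b) gives $|K|\le R+|D|R\le3R^2$. The heap $h_2|_K$ fits in $\Heap_j$, because $\tau$ and the reference types of the names in $D$ have rank at most $j$. The caller has enough free names to form $\theta'=\id_D\cup\fresh(K\setminus D,\dom h)$. Its result is $w=\theta'\cdot w_2$ with the heap $h'=h[\theta'\cdot(h_2|_K)]$, which satisfies the size bound. Define
\[\eta'=\eta\cup\{\theta'(a)\mapsto\eta_2(a)\mid a\in K\setminus D\}.\]
Since $\eta_2$ extends $\eta|_D$, we have $\eta'\circ\theta'=\eta_2$ on $K$. Lemma~\ref{lem:rename} gives $w\sim_{\eta',H'}V$, and gives (H1) on $\theta'(K)$. We check the remaining conditions.
\begin{itemize}
\item (E1) is clear. For (E2), frozen cells of $H$ are unchanged by the body. An open cell outside $\ran\eta$ is also outside $\ran\eta_1$, so it is unchanged too.
\item For (E3), let $a\in K\setminus D$. If $a\in\theta(\dom g)$, then $\eta_2(a)$ is frozen. Otherwise $a\notin\dom\eta_1$, and (E3) for the body applies.
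\item For (H1), let $b\in\dom h\setminus D$. If $\eta(b)$ is open in $H$, then it is outside $\eta(D)$ by (H2), and hence outside $\ran\eta_1$. So the body leaves $\eta(b)$ unchanged, whether it is open or frozen. As $h'(b)=h(b)$, Lemma~\ref{lem:rename} applies.
\item For (H2), suppose that two distinct names denote a cell $\ell$ that is open in $H'$. If $\ell\in\dom H$, then $\ell$ is open in $H$, and both names are in $\dom h$ by (E3). This contradicts (H2) for $h$. If $\ell\notin\dom H$, then both names are in $\theta'(K\setminus D)$, which contradicts (H2) for $h_2$.\qedhere
\end{itemize}
\end{proof}

Apply Lemma~\ref{lem:sim} to $P$ with empty environments and heaps, and let $d$ tend to infinity. This gives $\Tree(P^{(k)})=\Tree_k(P)$. \qed

\section{Proof of Theorem~\ref{th:pure}}\label{app:pure}

\paragraph{A finite model.}
For a poset $X$, let $T(X)$ consist of the downward closed subsets of $X\uplus\{\fail\}$, ordered by inclusion. Interpret $\unit$ by one point, and products and sums by products and disjoint unions. Let $D_{\sigma\to\tau}$ consist of the monotone maps from $D_\sigma$ to $T(D_\tau)$, ordered pointwise.

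A term $M:\tau$ denotes an element $\llbracket M\rrbracket e$ of $T(D_\tau)$, monotonically in $e$. Variables, $()$, pairs, projections and injections denote the downward closure of the evident element. The terms $*$, $\kw{event}_\alpha$ and $\fail$ denote $\{\true,\false\}$, $\{()\}$ and $\{\fail\}$. The other stopping constants denote $\emptyset$. An application $x\,y$ denotes $e(x)(e(y))$, and a $\kw{case}$ denotes the selected branch. A $\kw{let}$ denotes the union of $\llbracket M_2\rrbracket e[x\mapsto\delta]$ over the elements $\delta\neq\fail$ of $\llbracket M_1\rrbracket e$, together with $\fail$ if that set contains it. Finally, $\Fix{f}{x}M$ denotes the downward closure of the least fixed point of
\[\phi\mapsto(\delta\mapsto\llbracket M\rrbracket e[f\mapsto\phi,x\mapsto\delta]).\]

\paragraph{Adequacy.}
We claim that $Q$ can fail if and only if $\fail\in\llbracket Q\rrbracket$. Give each value its denotation, using the least fixed point for closures. Induction on $d$ and $M$ shows that the denotations of the results of $\ev^d(M,E,\emptyset)$, and $\fail$ if it occurs, belong to the denotation of $M$ under that of $E$. This proves one direction.

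For the other, define $\delta\lhd V$ by induction on types, componentwise at non-function types. Say that a tree \emph{realizes} a set $X$ if it has a leaf $\fail$ whenever $\fail\in X$, and has a result $V$ with $\delta\lhd V$ for every other $\delta\in X$. Let $\phi\lhd V$ mean that the call of $V$ on $V'$ realizes $\phi(\delta)$ whenever $\delta\lhd V'$. The relation $\lhd$ is downward closed on the left. By induction on $M$, if $e\lhd E$ then $\ev(M,E,\emptyset)$ realizes $\llbracket M\rrbracket e$. For $\kw{fix}$, an inner induction shows that each of the finitely many iterates from the least element is related to the closure.

\paragraph{Cost.}
By induction on $j$, a type of $Q$ of level $j$ has $|D_\tau|\le\exp_{j+1}(\poly(|Q|))$. So there is $b=\exp_n(\poly(|Q|))$, at least $2$, that exceeds $|D_\tau|$ for all types of $Q$ of level less than $n$. Arguments and results of functions have such types. Thus every function is a table of at most $b^2$ bits.

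Given $M$ and $e$, we compute a list of at most $b^{|M|}$ elements whose downward closure is $\llbracket M\rrbracket e$. An application is a table lookup. For $\kw{let}$, by monotonicity it suffices to evaluate $M_2$ on the list for $M_1$. For $\kw{fix}$, the iteration stops within $b^2+1$ rounds. Each round evaluates the body on fewer than $b$ arguments, and takes downward closures at a type of level less than $n$. No domain of level $n$ is ever enumerated. By induction there are at most $b^{4|M|}$ recursive evaluations, so the total time is $b^{O(|Q|)}=\exp_n(\poly(|Q|))$. \qed

\end{document}
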